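\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}

\title{DAMA detection claim is incompatible with xenon searches for
spin-independent WIMPs in any dark halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an optimal bound on the annual modulation of sodium recoils in terms
of the average rate of xenon recoils of the same momentum, and a similar bound
for iodine. Both hold for elastic or endothermic spin-independent scattering
with any particle mass, mass splitting and stationary velocity distribution,
and with proton and neutron couplings that are arbitrary functions of the
momentum transfer. With PandaX-4T and LZ data, and the detector assumptions
stated in the text, they exclude this whole class as the origin of the DAMA
modulation at more than $6\sigma$.
\end{abstract}

``What is sauce for the goose is sauce for the gander'', says the proverb, and
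it applies to nuclei. If a dark matter (DM) particle can give a certain
momentum to sodium or iodine in an elastic or endothermic collision, it can
give the same momentum to xenon. Here we turn this remark into an inequality,
and use it to settle, for such collisions, whether some halo or stream can
reconcile DAMA with the other searches.

Gondolo and Gelmini~\cite{GG} found in 2005 that the DAMA modulation could come
from weakly interacting massive particles (WIMPs) of 5--9~GeV scattering off
Na, and that DM streams enlarge the allowed region. The modulation has
persisted~\cite{DAMA}, and the evidence against its DM origin has grown.
ANAIS-112 and COSINE-100, which also use NaI, together reject it at
$4.7\sigma$ when equal electron-equivalent energies are compared~\cite{NaI}.
Allowing for different detector responses, the tension is about $5\sigma$ for
simple recoil spectra, but tuned Na and I spectra lower it to
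2--3$\sigma$~\cite{Busoni}. A recent global fit to LZ, PICO-60 and CDMSlite
finds no solution either~\cite{global}. It varies effective operators, the mass
splitting and the quenching factors, and rescales the halo velocity dispersion.

We leave the halo and the momentum dependence of the couplings free, and we
find: (1) that the Na modulation amplitude at any momentum transfer
$q\ge10.4$~MeV is at most $(2/\pi)K_{\rm Na}(q)$ times the average xenon rate
at the same $q$, where $K_{\rm Na}\simeq3.2$ at small $q$ depends only on
nuclear data, and that this coefficient cannot be lowered; and (2) that this
bound, with its analogue for iodine, limits the DM modulation in the
3--6~keVee interval of DAMA to a quarter of the measured value at the 90\%
C.L., and rejects the measured value with $p<3\times10^{-10}$. Since the bounds
involve only positive xenon rates, cancellations between Na and I cannot evade
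them.

Halo-independent comparisons were introduced in Ref.~\cite{Fox} and extended to
inelastic scattering in Refs.~\cite{Bozorgnia,Scopel}. They proceed one choice
of particle parameters at a time. Ref.~\cite{HSZ} bounds the modulation by the
average rate to first order in the speed of the Earth. Ref.~\cite{Kahlhoefer}
maximizes the modulation numerically over single streams, for a future
cryogenic NaI detector. We take from it the reduction to single streams. We
also borrow the comparison of targets at equal momentum~\cite{FFK,Anderson},
the preference of endothermic scattering for heavy nuclei~\cite{iDM}, and the
observation that no couplings can switch off all xenon isotopes at
once~\cite{Feng}. To our knowledge the exact bound (1), and an exclusion that
holds uniformly over this class of halos and interactions, are new.

We proceed phenomenologically. A WIMP of mass $m$ scatters into a state of mass
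$m+\delta$, with $\delta\ge0$. On a nucleus $T$ with $Z_T$ protons, $N_T$
neutrons, mass $M_T=0.931A$~GeV and reduced mass $\mu_T$,
\begin{equation}
\frac{d\sigma_T}{dq^2}=\frac{|a_T|^2F_T^2}{4\pi v^2}\,\Theta(v-w_T),\qquad
a_T=Z_Tf_p(q)+N_Tf_n(q),\qquad w_T=\frac{q}{2\mu_T}+\frac{\delta}{q}.
\label{xs}
\end{equation}
Here $v$ is the WIMP speed, $w_T$ is the minimum speed, and $f_p$, $f_n$ are
arbitrary complex functions. This includes isospin violation, any number of
light or heavy mediators, and DM form factors. As in Ref.~\cite{GG} we use the
Helm form factor
\[
F_T=J(qr_T)\,e^{-q^2s^2/2},\qquad J(x)=3(\sin x-x\cos x)/x^3,
\]
with $s=1$~fm and $r_T^2=(1.44A^{2/3}-5)$~fm$^2$. The heliocentric WIMP
velocities ${\bf u}$ have any time-independent number density $dn({\bf u})$,
cold and extragalactic streams included. The Earth moves on a circle with speed
$v_\oplus=29.8$~km/s. We neglect solar focusing, the rotation of the Earth and
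attenuation in the rock. The rate per nucleus and per unit $q^2$ is then
\begin{equation}
R_T(q,t)=\frac{|a_T|^2F_T^2}{4\pi}\int dn({\bf u})\,\frac{\Theta(v-w_T)}{v},
\qquad v=|{\bf u}-{\bf v}_\oplus(t)|.
\label{rate}
\end{equation}
With brackets denoting the yearly average, the modulation amplitude is
$S_T(q)=2\langle R_T\cos\omega(t-t_0)\rangle$, where $2\pi/\omega$ is one year
and $t_0$ is June 2. The average xenon rate is
$\bar R_{\rm Xe}(q)=\sum_A\xi_A\langle R_A\rangle$. We keep the isotopes
heavier than iodine, $A=128$, 129, 130, 131, 132, 134 and 136, with abundances
$\xi_A=1.91$, 26.40, 4.07, 21.23, 26.91, 10.44 and 8.86\%. Our bounds are
\begin{equation}
|S_{\rm Na}(q)|\le\frac2\pi K_{\rm Na}(q)\,\bar R_{\rm Xe}(q)\quad
(q\ge10.4~{\rm MeV}),\qquad
|S_{\rm I}(q)|\le2K_{\rm I}(q)\,\bar R_{\rm Xe}(q),
\label{main}
\end{equation}
with $K_T$ given in Eq.~(\ref{K}). They add over DM species, so they also hold
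for mixtures.

The idea is to reverse the threshold argument of Ref.~\cite{GG} by fixing $q$.
The difference of two minimum speeds then depends on neither $m$ nor $\delta$:
\begin{equation}
w_{\rm Na}-w_A=\frac q2\left(\frac1{M_{\rm Na}}-\frac1{M_A}\right)
\ge5.74~{\rm km/s}\times\frac{q}{\rm MeV}.
\label{gap}
\end{equation}
For $q\ge10.4$~MeV this exceeds $2v_\oplus$, the largest possible seasonal
change in the speed of a WIMP. Thus a stream that can give momentum $q$ to Na
on even one day of the year can give it to every xenon isotope all year long.

By linearity it is enough to prove Eq.~(\ref{main}) for one stream. Its speed
satisfies $v^2=v_0^2+\beta\cos\psi$, with $\beta\ge0$ and $\psi=\omega(t-t_u)$,
where $t_u$ is the day of maximum speed. So $v(\psi)$ is even and does not
increase on $[0,\pi]$, and $v(0)-v(\pi)\le2v_\oplus$. If $v(0)<w_{\rm Na}$
there is no Na signal. Otherwise Na scatters during an interval
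$|\psi|\le\alpha$ with $\alpha\le\pi$, and Eq.~(\ref{gap}) gives
$v(\pi)\ge w_A>0$. The velocity factors in $\bar R_{\rm Xe}$ and $S_{\rm Na}$
are therefore $g$ and $(2/\pi)H\cos\omega(t_u-t_0)$ respectively, where
\[
g=\langle1/v\rangle,\qquad H=\int_0^\alpha\frac{\cos\psi}{v(\psi)}\,d\psi .
\]
We claim that $|H|\le g$. The integrand is positive only for $\psi<\pi/2$,
where $v\ge v_0$. Hence $H\le1/v_0$, and $1/v_0\le g$ by the convexity of
$x^{-1/2}$. For $H$ to be negative we need $\alpha>\pi/2$. We then use
$v\le v(0)$ on $[0,\pi/2]$, and $v\ge v(\alpha)\ge w_{\rm Na}\ge2v_\oplus$ on
$[\pi/2,\alpha]$, to get
\[
-H\le\frac1{v(\alpha)}-\frac1{v(0)}\le\frac{2v_\oplus}{v(\alpha)\,v(0)}
\le\frac1{v(0)}\le g .
\]
This proves the claim, with no expansion in $v_\oplus$. For iodine we only use
$|S_{\rm I}|\le2\langle R_{\rm I}\rangle$, which holds for any nonnegative
rate, and $w_A<w_{\rm I}$.

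It remains to compare the couplings. Let $a(N)=54f_p+Nf_n$, so that
$a_T=(Z_T/54)\,a(N_T^*)$ with $N_T^*=54N_T/Z_T$. Let $W=\sum_A\xi_AF_A^2$, and
let $\bar N$ and $V$ be the mean and variance of the xenon neutron number with
weights $\xi_AF_A^2/W$. Then
\[
\sum_A\xi_AF_A^2|a_A|^2=W\left(|a(\bar N)|^2+V|f_n|^2\right),\qquad
a(N_T^*)=a(\bar N)+(N_T^*-\bar N)f_n .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}
F_T^2|a_T|^2\le K_T\sum_A\xi_AF_A^2|a_A|^2,\qquad
K_T(q)=\left(\frac{Z_T}{54}\right)^2\frac{F_T^2}{W}
\left[1+\frac{(N_T^*-\bar N)^2}{V}\right],
\label{K}
\end{equation}
with equality for one value of $f_n/f_p$. Inserting this and the velocity
factors in Eq.~(\ref{rate}) proves Eq.~(\ref{main}).

The sodium bound is optimal. Choose the couplings that saturate Eq.~(\ref{K}),
and a cold stream in the ecliptic plane with $t_u=t_0$ and
$v_0=w_{\rm Na}(q)$. Then $\alpha=\pi/2$, and $H/g\to1$ as
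$v_\oplus/v_0\to0$, a limit reached by lowering $m$ or raising $\delta$. This
stream arrives from the direction proposed in Ref.~\cite{GG}, and is above the
Na threshold for exactly half of the year.

We now evaluate $K_T$. At $q=0$ we have $W=0.998$, $\bar N=77.40$ and $V=4.54$,
while $N^*_{\rm Na}=58.91$ and $N^*_{\rm I}=75.40$. Thus $K_{\rm Na}(0)<3.18$
and $K_{\rm I}(0)<1.82$. Below the first zero of $F_{136}$ we have
$F_A\ge F_{136}>0$, so
\begin{equation}
K_{\rm Na}(q)\le\frac{3.18}{J^2(qr_{136})},\qquad
K_{\rm I}(q)\le1.82\,\frac{J^2(qr_{127})}{J^2(qr_{136})},
\label{Klow}
\end{equation}
with $r_{127}=5.602$~fm and $r_{136}=5.752$~fm. Both right-hand sides increase
with $q$, as one sees from the product $J(x)=\prod_k(1-x^2/x_k^2)$ over the
positive zeros $x_k$ of $J$.

Iodine recoils can also fall near the zeros of the xenon form factors. These
lie at different $q$ for different isotopes, and we show that
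\begin{equation}
K_{\rm I}(q)\le40\qquad{\rm for}\quad q\le228.1~{\rm MeV}.
\label{Khigh}
\end{equation}
Write $J(x)=3x^{-3}(1+x^2)^{1/2}\sin\theta$, with $\theta=x-\arctan x$ and
$x=qr_A$, and treat $A$ as continuous. Between $A=127$ and 136 the factor in
front of the sine changes by at most $(r_{136}/r_{127})^3<1.083$. The phase
$\theta$ grows by less than 0.174, so every phase difference $d$ has
$\sin d\ge0.994\,d$. The slope $d\theta/dA=q\,(dr_A/dA)\,x^2/(1+x^2)$ varies by
less than a factor 1.06, since $dr_A/dA$ falls by 5.0\% and the last factor
rises by at most 5.5\%. For two isotopes $A<B$ we use the identity
\[
\sin\theta_{\rm I}\sin(\theta_B-\theta_A)=
\sin\theta_A\sin(\theta_B-\theta_{\rm I})-
\sin\theta_B\sin(\theta_A-\theta_{\rm I}).
\]
We may assume $F_{\rm I}\ne0$. Put $y_A=\kappa|F_A/F_{\rm I}|$ with
$\kappa=1.16>1.083\times1.06/0.994$. The identity implies
\begin{equation}
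(B-127)\,y_A+(A-127)\,y_B\ge B-A .
\label{y}
\end{equation}
Also $a(N_{\rm I}^*)=\ell a_A+(1-\ell)a_B$, with $\ell=(B-129.40)/(B-A)$. The
Cauchy--Schwarz inequality for this pair of isotopes gives
\[
K_{\rm I}\le\left(\frac{53\kappa}{54}\right)^2D_{AB},\qquad
D_{AB}=\frac{\ell^2}{\xi_Ay_A^2}+\frac{(1-\ell)^2}{\xi_By_B^2}.
\]
Suppose first that $y_{129}\ge1/3$. By Eq.~(\ref{y}),
$9y_{132}+5y_{136}\ge4$, so $y_{132}$ or $y_{136}$ is at least $2/7$. Then
$D_{129,132}<26.6$ or $D_{129,136}<30.8$. If instead $y_{129}<1/3$,
Eq.~(\ref{y}) with $A=129$ gives $y_{132}>2/3$ and $y_{136}>2$, so
$D_{132,136}<24.1$. Since $(53\kappa/54)^2\times30.8<40$, Eq.~(\ref{Khigh})
follows.

We now turn to the data. We use the 3--6~keVee interval of DAMA, whose lower
edge is high enough that few soft recoils fluctuate into it. Adding the six
0.5~keVee bins of DAMA/LIBRA phases 1 and 2~\cite{DAMA,Kang} gives the amplitude
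\begin{equation}
\hat S=0.028\pm0.003\ \ \hbox{counts/kg-day}.
\label{dama}
\end{equation}
A recoil of energy $E=q^2/2M_T$ gives a mean signal $E'=Q_TE$. The quenching
factors $Q_T(E)$ may be any functions that do not exceed the DAMA values, 0.3
for Na and 0.09 for I. We only require in addition that $Q_{\rm Na}\ge0.1$
above 130~keV and $Q_{\rm I}\ge0.06$ above 220~keV. Following
Ref.~\cite{Kahlhoefer}, the resolution is a Gaussian of width
$0.448\sqrt{E'}+0.0091E'$ (in keVee), cut at four standard deviations.

Only $1.08<E'<13$~keVee can then contribute. This means 3.6--130~keV for Na and
12--220~keV for I. The Na momenta exceed 12~MeV, so Eq.~(\ref{main}) applies.
Xenon recoils of the same momenta have energies of 0.6--24~keV and 11--220~keV
respectively. The probability $P$ that a recoil is recorded in 3--6~keVee is
always below 0.9. (For $E'\ge3.9$~keVee the width is at least 0.92~keVee, and
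for smaller $E'$ more than 16\% of the events fall below 3~keVee.) A xenon
recoil below 1.1~keV corresponds to a Na recoil with
$E'\le0.3\times(136/23)\times1.1=1.95$~keVee, for which $P<0.052$.

We multiply Eq.~(\ref{main}) by $P$, integrate over $q^2$, and sort the xenon
recoils into the five energy ranges of Table~\ref{tab}. The DM amplitude $S$ in
DAMA obeys
\begin{equation}
S\le\sum_iC_i\,{\cal R}_i,\qquad
C_i=0.876\,P\left(\frac2\pi K_{\rm Na}+2K_{\rm I}\right).
\label{C}
\end{equation}
Here ${\cal R}_i$ is the average DM rate per kg of xenon in range $i$, and
$0.876=131.3/149.9$ is the ratio of the molar masses of Xe and NaI. The factors
$P$ and $K_T$ take their largest values in that range. We evaluate
Eq.~(\ref{Klow}) at $q=(2M_{136}E_{\rm max})^{1/2}$, with $E_{\rm max}$ the
upper end of the range, except that $q\le74.7$~MeV for Na. The last range uses
Eq.~(\ref{Khigh}).

\begin{table}[ht]
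\caption{\label{tab}Coefficients of Eq.~(\ref{C}) and xenon data. A dash means
that the nucleus does not contribute. The samples are: 1, PandaX-4T ionization
only, and 2, PandaX-4T paired signals, whose 1\% efficiency ranges are given in
Refs.~\cite{PandaB8,PandaLight}; 3, the PandaX-4T WIMP search~\cite{PandaWIMP};
4, the LZ high-energy search~\cite{LZ}, whose one candidate we count although
its energy is 248~keV. Samples 3 and 4 keep only events below the nuclear
recoil median. The starred efficiencies are our assumptions, not published
numbers. They are half of assumed total efficiencies of 10\%, 50\% and 80\%.}
\begin{center}
\small
\begin{tabular}{ccccccccc}
\hline
Xe recoil & $P$ & $K_{\rm Na}$ & $K_{\rm I}$ & $C_i$ & Sample & Exposure &
Minimum & Events\\
(keV) & & & & & & (tonne-yr) & efficiency & \\
\hline
0.33--1.1 & 0.052 & 3.34 & --  & 0.097 & 1 & 1.04 & 0.01     & 332\\
1.1--3    & 0.9   & 3.63 & --  & 1.83  & 2 & 1.20 & 0.01     & 3\\
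3--10     & 0.9   & 5.0  & --  & 2.51  & 3 & 1.54 & $0.05^*$ & 24\\
10--55    & 0.9   & 8.9  & 2.3 & 8.1   & 3 & 1.54 & $0.25^*$ & (same 24)\\
55--220   & 0.9   & --   & 40  & 64    & 4 & 2.84 & $0.40^*$ & 1\\
\hline
\end{tabular}
\end{center}
\end{table}

We take all exposures to be spread evenly over the year. Dividing each $C_i$ by
the exposure and the minimum efficiency gives, row by row, 2.6, 42, 9.0, 5.8
and 16, in units of $10^{-5}$/kg-day. For sample 3 we keep the larger of its
two values. Samples 2 and 3 come from the same runs and may overlap. We
therefore assign common events to sample 2 and raise its coefficient to
$42+9=51$, which leaves at most 24 events in sample 3. If $n_j$ is the expected
number of DM events in each of the now disjoint samples,
\begin{equation}
S\le U\equiv\sum_{j=1}^4c_jn_j,\qquad
(c_1,c_2,c_3,c_4)=(2.6,\,51,\,9.0,\,16)\times10^{-5}/\hbox{kg-day}.
\label{final}
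\end{equation}
No property of the WIMP or of the halo is left in the coefficients.

The observed counts $N_j$ give $\sum_jc_jN_j=0.0125$/kg-day, less than half of
Eq.~(\ref{dama}), and most of these events are background. Including solar
neutrinos, Ref.~\cite{PandaB8} expects $294\pm34$ events in sample 1 and
$6.2\pm1.2$ in sample 2. Weighting them by $c_j$, and adding the errors
linearly, gives $\hat b=(0.0108\pm0.0015)$/kg-day. We subtract nothing from
samples 3 and 4.

A significance valid for all models at once follows from an exponential moment
bound (an ``e-value''~\cite{Vovk}). Let the $N_j$ be Poisson variables with
means $\nu_j$. Let $\hat S$ and $\hat b$ be Gaussian, with means $S$ and $b$
and the quoted errors $\sigma_S$ and $\sigma_b$, and let all be independent.
For $0<\lambda<1/c_2=1961$~kg-day define
\begin{equation}
X(\lambda)=\lambda(\hat S+\hat b)-\frac{\lambda^2}{2}(\sigma_S^2+\sigma_b^2)
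+\sum_jN_j\ln(1-\lambda c_j).
\label{X}
\end{equation}
The expectation value of $e^X$ is $\exp[\lambda(S+b-\sum_jc_j\nu_j)]$. If the
DAMA modulation is due to DM in our class, this is at most 1, because
$\sum_jc_j\nu_j\ge U+b\ge S+b$. The same is then true of the average $Y$ of
$e^X$ over the allowed range of $\lambda$. By Markov's inequality, $1/Y$ is a
valid $p$-value.

The data give $X(1400)=23.74$ and $X(1800)=23.62$. As $X$ is concave,
$Y>(400/1961)\,e^{23.6}$, and
\begin{equation}
p<3\times10^{-10},
\end{equation}
which is more than $6\sigma$. The same argument without the DAMA data, with $U$
in place of $\hat S$, $\sigma_S=0$ and $\lambda=1600$, gives
$S\le U<0.007$/kg-day at the 90\% C.L. For $f_n=f_p$, the case of
Ref.~\cite{GG}, the constant 3.18 in Eq.~(\ref{Klow}) is replaced by
$23^2/\sum_A\xi_AA^2=0.031$. The Na amplitude is then below
$7\times10^{-5}$/kg-day, 400 times too small, whatever streams are added.

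The exclusion does not hinge on the exact starred efficiencies. If all three
are halved, $c_2$, $c_3$ and $c_4$ become 60, 18 and 32 in the units of
Eq.~(\ref{final}). Then $X>17.6$ for $1100\le\lambda\le1400$, and
$p<2\times10^{-7}$, still above $5\sigma$. The published backgrounds matter
more. With the efficiencies of Table~\ref{tab} and no subtraction at all,
$X>10$ for $1100\le\lambda\le1600$, and $p<2\times10^{-4}$.

Our result does not cover exothermic scattering, spin-dependent or
velocity-dependent operators, channeled recoils, or nuclear effects beyond
Eq.~(\ref{xs}). Other arguments, such as the NaI tests~\cite{NaI}, are needed
for those. The sodium argument, however, works with any sufficiently heavy
nucleus. A low-background iodine or caesium detector with a threshold near
1~keV would apply it to WIMPs coupled to the proton spin. Within the class
studied here, a new halo model or stream can no longer make DAMA compatible
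with the other searches.

\section*{Acknowledgments}

This work starts from the question and the stream construction of
Ref.~\cite{GG}, and relies on results published by the DAMA, PandaX and LZ
collaborations. No simulation or numerical fit was performed.

\end{document}
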